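\documentclass{article}
\usepackage{amsmath,amsfonts}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Arg}{\mathrm{Arg}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{{\em Proof:}}{\hfill\rule{2mm}{2mm}}

\begin{document}

\title{\bf Smooth Plane Curves with the Same Inflection Lines\\
\large Applications to the Reconstruction Problem of Pacini and Testa}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether a smooth plane curve of degree $d$ can be recovered from its
$3d(d-2)$ inflection lines. Pacini and Testa posed this problem, and showed
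that recovery is possible for every complex cubic and for a general quartic.
We show that it is not always possible, even up to isomorphism.

We begin with quartics. The two curves
$x^4+y^4+z^4+t(x^2y^2+y^2z^2+z^2x^2)=0$ with $t^2+15t-18=0$ are smooth and have
the same $24$ distinct inflection lines, in every characteristic other than
$2$, $3$ and $11$. Over $\C$ they are not isomorphic.

We then turn to higher degree. For every $d\geq 6$ divisible by $3$ we
construct non-isomorphic smooth complex curves of degree $d$ with the same
inflection lines and the same multiplicities. The number of pairs obtained
grows quadratically with $d$. For $d\geq 9$ the inflection lines form a real
configuration, although the curves have no real model.
\end{abstract}

%=====================
\section{Introduction}

Let $C$ be a smooth curve of degree $d\geq 3$ in the complex projective plane
$\PP^2$. For $p\in C$, let $T_p$ be the tangent line at $p$ and let $i(p)$ be
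the intersection multiplicity of $C$ and $T_p$ at $p$. The {\it inflection
lines} of $C$ are the lines $T_p$ with $i(p)\geq 3$. They form a cycle
$$
\Fl(C)=\sum_{p\in C}(i(p)-2)\,[T_p]
$$
of degree $3d(d-2)$ in the dual plane. This cycle records the lines, but not
the points at which they touch the curve.

Pacini and Testa \cite{PT1} asked whether $C$ can be recovered from these
lines, or whether two distinct curves of degree $d$ can share all of them.
They proved that every smooth cubic can be recovered \cite{PT1}, and later a
general quartic \cite{PT3}. The model for their question is the corresponding
one for bitangents, which determine every smooth quartic \cite{CS,Lehavi}. We
show that inflection lines behave differently: the answer is negative from
degree $4$ on, in infinitely many degrees.

Our examples come from a dimension count. Suppose that all members of a pencil
are invariant under a finite group $G$, and that the inflection lines which
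move with the parameter form a single orbit of $G$. An orbit is one point of
the quotient of the dual plane by $G$. So the pencil traces a curve on a
surface, and such a curve can be expected to cross itself. The work consists
in proving that there is a crossing, and that it comes from two smooth and
non-isomorphic members.

We first carry this out for quartics, in section \ref{sec:quartics}. The group
has order $24$ and the crossing is found explicitly (theorem \ref{thm:quartic}).

Next, in section \ref{sec:3k}, we treat a pencil of degree $3k$ with a group
of order $18k^2$. For sextics the crossing is again explicit. For $k\geq 3$ we
obtain crossings from Brouwer's fixed point theorem (theorem \ref{thm:3k}).

Section \ref{sec:appl} draws the consequences for the reconstruction problem
and compares them with earlier work.

We use coordinates $(x_1:x_2:x_3)$ on $\PP^2$ and dual coordinates
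$(u_1:u_2:u_3)$ for lines. The elementary symmetric functions of a triple $Y$
are written $e_1(Y),e_2(Y),e_3(Y)$. The ground field is $\C$, except in
sections \ref{sub:single4} and \ref{sub:coincidence}.

%==========================================
\section{Inflection lines and collineations}
\label{sec:facts}

We shall use the following known facts.
\begin{enumerate}
\item A smooth curve $C$ of degree $d\geq 3$ meets its Hessian at $p$ with
multiplicity $i(p)-2$; see \cite{Fischer}.
\item Over an algebraically closed field of characteristic other than $2$ and
$3$, the inflection points of a smooth quartic are still its points on the
Hessian. Its inflection lines are the points of a scheme of length $24$
\cite[\S 2]{PT3}. So once $24$ distinct inflection lines have been found,
there are no others, and each has multiplicity one.
\item An isomorphism between smooth plane curves of degree $d\geq 4$ is induced
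by an element of $PGL_3(\C)$ \cite[Appendix A]{ACGH}. Such a curve has a
finite automorphism group.
\item A finite subgroup of $PGL_3(\C)$ with no fixed point either permutes the
vertices of a triangle, or is isomorphic to $A_5$, to $PSL_2({\mathbb F}_7)$,
to $A_6$, or to a subgroup of the Hessian group
${\mathbb F}_3^2\rtimes SL_2({\mathbb F}_3)$ \cite[Chapter V]{Blichfeldt}. These
four groups have orders $60$, $168$, $360$ and $216$.
\end{enumerate}

%===================================================
\section{Two quartics with the same inflection lines}
\label{sec:quartics}

Consider the classical pencil, studied by Ciani \cite{Ciani},
$$
C_t:\quad F=x_1^4+x_2^4+x_3^4+t\,(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2)=0 .
$$
Every member is invariant under permutations and sign changes of the
coordinates.

\subsection{Single quartic}
\label{sub:single4}

Here the field is algebraically closed, of characteristic other than $2$ and
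$3$. Put $n=t-2$ and $Y_i=x_i^2$. Then
\begin{equation}\label{eq:grad4}
F=e_1(Y)^2+n\,e_2(Y),\qquad
\frac{\partial F}{\partial x_i}=2x_i\,\bigl(t\,e_1(Y)-nY_i\bigr).
\end{equation}
At a singular point with exactly $j$ non-zero coordinates, we have
$t\,e_1(Y)=nY_i$ for these $j$ indices. If $e_1(Y)=0$ this forces $n=0$.
Otherwise, summing gives $jt=n$. Hence $C_t$ is smooth for
$t\notin\{2,-2,-1\}$.

\begin{prop}\label{prop:quartic}
Let $t\notin\{0,2,-2,-1\}$, and let $V_1,V_2,V_3$ be the roots of
\begin{equation}\label{eq:cubicV}
V^3-V^2+\frac{t^2+12}{12(2-t)}\,V-\frac{2t^3}{27(t-2)^2(t+1)} .
\end{equation}
Every line such that $(u_1^2:u_2^2:u_3^2)$ is a permutation of $(V_1:V_2:V_3)$
is an inflection line of $C_t$. If the $V_i$ are distinct, there are $24$ such
lines, and they are all the inflection lines of $C_t$.
\end{prop}
\begin{proof}
Let $Y_1,Y_2,Y_3$ be the roots of $P(Y)=Y^3-nY^2-nY+nt/3$, so that
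$$
e_1(Y)=n,\qquad e_2(Y)=-n,\qquad e_3(Y)=-nt/3\neq 0 .
$$
Choose $x$ with $x_i^2=Y_i$. By (\ref{eq:grad4}), $x$ lies on $C_t$. The Hessian
matrix at $x$ has entries $2n(t-3Y_i)\delta_{ij}+4t\,x_ix_j$. Its determinant is
$$
8n^2\Bigl[\,n\prod_i(t-3Y_i)+2t\sum_iY_i\prod_{j\neq i}(t-3Y_j)\Bigr].
$$
The first product equals $t^3-3nt^2$ and the sum equals $nt(t-3)$. So the
bracket is $3nt^2(t-2-n)=0$, and $x$ is an inflection point.

Put $Z_i=t-Y_i$. By (\ref{eq:grad4}) the tangent line at $x$ has coordinates
$u_i=x_iZ_i$, whose squares are $U_i=Y_iZ_i^2$. We compute the symmetric
functions of $U$. Expanding $P$ at $t$ gives
$$
e_1(Z)=2(t+1),\qquad e_2(Z)=(t+1)(t+2),\qquad e_3(Z)=\tfrac43\,t(t+1).
$$
The first three power sums of $Y$ are $n$, $nt$ and $n^2t+n^2-nt$. Therefore
$$
e_1(U)=\sum_i(t^2Y_i-2tY_i^2+Y_i^3)=-2n(t+1),\qquad
e_3(U)=-\tfrac{16}{27}\,nt^3(t+1)^2 .
$$
Since $Y_i+Z_i=t$, we have $1/U_i=1/(t^2Y_i)+1/(t^2Z_i)+1/(tZ_i^2)$. Moreover
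$$
\sum_i\frac1{Y_i}=\frac3t,\qquad \sum_i\frac1{Z_i}=\frac{3(t+2)}{4t},\qquad
\sum_i\frac1{Z_i^2}=\frac{9(t+2)^2}{16t^2}-\frac3t .
$$
It follows that $\sum_i1/U_i=9(t^2+12)/(16t^3)$, and so
$$
e_2(U)=-\tfrac13\,n(t+1)^2(t^2+12).
$$
Thus the numbers $U_i/e_1(U)$ are the roots of (\ref{eq:cubicV}). The symmetries
of $C_t$ now give the first assertion.

The $V_i$ are non-zero and have sum $1$. If they are distinct, their six
permutations give six distinct projective points, each corresponding to four
lines. We conclude by fact 2 of section \ref{sec:facts}.
\end{proof}

\subsection{The coincidence}
\label{sub:coincidence}

Let $\Lambda$ be the set of lines defined by
\begin{equation}\label{eq:Lambda}
\begin{gathered}
5(u_1^4+u_2^4+u_3^4)+6(u_1^2u_2^2+u_2^2u_3^2+u_3^2u_1^2)=0,\\
(u_1^2+u_2^2+u_3^2)^3=16\,u_1^2u_2^2u_3^2 .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:same}
Suppose that the characteristic is not $2$, $3$ or $11$. Then $t^2+15t-18$ has
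two distinct roots. For each of them $C_t$ is smooth, and its inflection lines
are the $24$ distinct lines of $\Lambda$.
\end{prop}
\begin{proof}
The polynomial has discriminant $3^3\cdot 11$. Its values at $0,2,-2,-1$ are
$-18$, $16$, $-44$, $-32$. So the roots are distinct and proposition
\ref{prop:quartic} applies to them. We have the identities
$$
\begin{gathered}
(t^2+12)-15(2-t)=t^2+15t-18,\\
32t^3-27(t-2)^2(t+1)=(t^2+15t-18)(5t+6).
\end{gathered}
$$
Hence, for both roots, the cubic (\ref{eq:cubicV}) is
$V^3-V^2+\frac54V-\frac1{16}$. Its discriminant is $-11^3/2^8\neq0$. The
inflection lines are therefore the $24$ lines for which $U=(u_1^2,u_2^2,u_3^2)$
satisfies $4e_2(U)=5e_1(U)^2$ and $16e_3(U)=e_1(U)^3$. These are the equations
(\ref{eq:Lambda}).
\end{proof}

\subsection{Distinguishing the two curves}

\begin{prop}\label{prop:noniso4}
Over $\C$, the two quartics of proposition \ref{prop:same} are not isomorphic.
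\end{prop}
\begin{proof}
Let $t,t'$ be the two roots. If the curves are isomorphic, some
$g\in PGL_3(\C)$ maps $C_t$ to $C_{t'}$, and so preserves $\Lambda$. The first
equation of (\ref{eq:Lambda}) defines the smooth quartic $C_{6/5}$ of the dual
plane. Since $24>16$, B\'ezout's theorem shows that $g$ preserves this quartic.
Hence $g$ preserves its inflection lines, which are points of the original
plane.

For the parameter $6/5$, the cubic (\ref{eq:cubicV}) is
$V^3-V^2+\frac75V-\frac1{11}$. It is real and its derivative has no real zero,
so its roots are simple. We obtain $24$ points satisfying
$5e_2(Y)=7e_1(Y)^2$, that is, lying on the smooth quartic $C_{9/7}$. By
B\'ezout's theorem again, $g$ preserves $C_{9/7}$.

Our pencil is spanned by $C_{9/7}$ and $C_t$, and also by $C_{9/7}$ and
$C_{t'}$. So $g$ acts on it. Its singular members are the double conic $C_2$,
the union of four lines $C_{-2}$, the union of two smooth conics $C_{-1}$, and
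the irreducible curve $C_\infty$. No two of these are projectively equivalent,
so $g$ fixes all four. Therefore $g$ acts trivially on the pencil, and $t=t'$,
a contradiction.
\end{proof}

Together these propositions give our first result.

\begin{theorem}\label{thm:quartic}
The complex quartics $C_t$ with $t=\frac12(-15\pm3\sqrt{33})$ are smooth, are
not isomorphic, and have the same $24$ distinct inflection lines.
\end{theorem}

%====================================================================
\section{Curves of degree $3k$ with the same inflection lines}
\label{sec:3k}

Fix $k\geq2$ and $d=3k$. Pulling back the Hesse pencil by the $k$-th power map
gives the pencil
$$
D_\tau:\quad F=x_1^d+x_2^d+x_3^d-3\tau\Pi=0,\qquad \Pi=(x_1x_2x_3)^k .
$$
We have $x_i\,\partial F/\partial x_i=d\,(x_i^d-\tau\Pi)$. At a singular point
$x_i^d=\tau\Pi$ for all $i$, so $\Pi\neq0$, and multiplying gives $\tau^3=1$.
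From now on we assume $\tau\neq0$ and $\tau^3\neq1$. In particular $D_\tau$ is
smooth.

\subsection{Single curve}

For a point of the torus $x_1x_2x_3\neq0$, put $A_i(x)=x_i^d/\Pi$. The map
$A=(A_1,A_2,A_3)$ is a homomorphism onto the group of triples with product $1$.
Its kernel consists of the classes of the matrices
$\diag(\zeta_1,\zeta_2,\zeta_3)$ with $\zeta_i^d=(\zeta_1\zeta_2\zeta_3)^k=1$.
There are $d^3/3$ such matrices, $d$ of them scalar, so the kernel has order
$3k^2$.

Let $G\subset PGL_3(\C)$ be generated by this kernel and the permutations of
the coordinates. It has order $18k^2$ and preserves every $D_\tau$. Its orbits
in the torus correspond, through $A$, to the unordered triples with product
$1$. The same is true in the dual plane. For such a triple $\al$ we put
$$
\Orb(\al)=\sum_{g\in G}[g\ell],\qquad\mbox{where $\ell$ is any line with }
A(\ell)=\al .
$$
Let $B$ be the sum of the $3d$ lines that make up the curve
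$\prod_{i<j}(x_i^d+x_j^d)=0$. Finally set
\begin{equation}\label{eq:lambda}
\ep=\frac{k-1}{2k},\qquad \la=3+\frac{(1+\ep)^3}{\ep}\,(\tau^{-3}-1).
\end{equation}

\begin{prop}\label{prop:3k}
Let $r_1,r_2,r_3$ be the roots of $r^3-3r^2+\la r-1$. Then $r_i\neq-\ep$, and
$$
\Fl(D_\tau)=(k-2)B+\Orb(\al),\qquad
\al_i=\frac{1+\ep}{\tau}\cdot\frac{r_i^{\,k}}{r_i+\ep}.
$$
\end{prop}
\begin{proof}
The curve has $3d$ points outside the torus. Up to a permutation they are the
points $(0:1:\zeta)$ with $\zeta^d=-1$. The tangent line there is
$x_3=\zeta x_2$, on which $F$ restricts to $x_1^d-3\tau\zeta^kx_1^kx_2^{2k}$. So
$i(p)=k$, and these points contribute $(k-2)B$. The inflection points in the
torus then have total multiplicity
$$
3d(d-2)-3d(k-2)=18k^2 .
$$

Let $x$ be one of them. Put $A_i=A_i(x)$ and $a_i=A_i-\tau$, and write $e_j$ for
$e_j(a)$. The equation of the curve says that $e_1=0$. We have
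$$
x_ix_j\frac{\partial^2F}{\partial x_i\partial x_j}
=d\,\Pi\,\bigl(h_i\delta_{ij}-k\tau\bigr),\qquad h_i=(d-1)a_i+d\tau .
$$
The matrix $(h_i\delta_{ij}-k\tau)$ has determinant $e_3(h)-k\tau e_2(h)$, where
$$
e_3(h)=(d-1)^3e_3+(d-1)^2d\tau e_2+d^3\tau^3,\qquad
e_2(h)=(d-1)^2e_2+3d^2\tau^2 .
$$
The vanishing of this determinant and the identity $A_1A_2A_3=1$ give
\begin{equation}\label{eq:flex}
(d-1)e_3+2k\tau e_2=0,\qquad e_3+\tau e_2+\tau^3=1 .
\end{equation}
Hence $e_3=2k(\tau^3-1)/(k-1)\neq0$, and $e_2$ is determined as well. So the
unordered triple $A(x)$ depends only on $\tau$, and the inflection points in
the torus form one orbit of $G$. Their divisor is $G$-invariant of degree
$18k^2=|G|$. It is therefore $\sum_{g\in G}[gx]$.

Now define $r_i=a_i^3/e_3$. Then $r_1r_2r_3=1$. Using
$a_i^3+e_2a_i-e_3=0$, the first equation of (\ref{eq:flex}) and
$1+\ep=(d-1)/(2k)$, we find
$$
r_i=1+\frac{(1+\ep)a_i}{\tau},\qquad r_i+\ep=\frac{(1+\ep)A_i}{\tau}\neq0 .
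$$
Thus $e_1(r)=3$ and $\prod_i(r_i+\ep)=(1+\ep)^3\tau^{-3}$. On the other hand
this product equals $(1+\ep)^3+\ep\,(e_2(r)-3)$. So $e_2(r)=\la$, and the $r_i$
are the roots in the statement.

The tangent line $\ell$ at $x$ has coordinates $u_i=a_i/x_i$. Hence
$$
A_i(\ell)=\frac{a_i^{\,d}}{e_3^{\,k}A_i}=\frac{r_i^{\,k}}{A_i}=\al_i ,
$$
as required.
\end{proof}

\subsection{Isomorphisms within the pencil}

\begin{prop}\label{prop:noniso3k}
If $D_\tau$ and $D_{\tau'}$ are isomorphic, then $\tau^3=\tau'^3$.
\end{prop}
\begin{proof}
A point with two non-zero coordinates, say $x_1x_2\neq0$, has $d\geq6$ distinct
images under the elements $\diag(\zeta,1,\zeta^{-1})$ of $G$, where
$\zeta^d=1$. So $G$ has no fixed point, and the coordinate triangle is the only
triangle that it preserves.

Next, $G$ does not embed in any of the four groups listed in fact 4 of section
\ref{sec:facts}. Its order $18k^2$ divides one of their orders only when $k=2$,
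and then only for $A_6$ and the Hessian group. For $k=2$, the group $G$
contains an element of order $6$, which $A_6$ does not. It also contains the
Klein four-group of sign changes, whereas the Sylow $2$-subgroups of the
Hessian group are quaternion.

Consequently the automorphism group of $D_\tau$, which is finite and contains
$G$, preserves the coordinate triangle and no other. The same holds for
$D_{\tau'}$. A projective transformation from one curve to the other must then
preserve this triangle. After a permutation we may assume that it is
$\diag(c_1,c_2,c_3)$. Comparing equations, the $c_i^d$ are equal, and we scale
them to $1$. Then $\tau'/\tau=(c_1c_2c_3)^{\pm k}$ is a cube root of unity.
\end{proof}

\subsection{Sextics}

\begin{prop}\label{prop:sextic}
Let $k=2$. Let $w$ be the positive root of $5w^3+15w^2+95w-107$, and let
$\sigma$ be the positive cube root of $25w$. Let $\tau>\tau'$ be the roots of
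$X^2-\sigma X-25/\sigma$. Then $D_\tau$ and $D_{\tau'}$ are smooth and not
isomorphic, and $\Fl(D_\tau)=\Fl(D_{\tau'})$.
\end{prop}
\begin{proof}
The quadratic is negative at $0$, and also at $4$ because
$4\sigma+25/\sigma\geq20$. So $\tau>4$ and $\tau'<0$. Both curves are therefore
smooth, and they are not isomorphic by proposition \ref{prop:noniso3k}.

Here $\ep=1/4$ and $\la=(125\tau^{-3}-77)/16$. The triple $\al$ has product $1$,
so it is determined up to order by $p=\sum_i\al_i$ and $q=\sum_i1/\al_i$. We have
$$
\frac{r_i^2}{r_i+\ep}=r_i-\ep+\frac{\ep^2}{r_i+\ep},\qquad
\sum_i\frac1{r_i+\ep}=\frac{\la+6\ep+3\ep^2}{(1+\ep)^3\tau^{-3}}=4-\frac85\,\tau^3 ,
$$
and also $\sum_ir_i^{-1}=\la$ and $\sum_ir_i^{-2}=\la^2-6$. This yields
$$
p(\tau)=\frac{25\tau^{-1}-\tau^2}{8},\qquad
q(\tau)=\frac{\tau}{5}\,(\la^2+4\la-6)
=\frac{3125\tau^{-5}-2250\tau^{-2}-107\tau}{256}.
$$
Put $\nu=\tau\tau'=-25/\sigma$ and recall that $\tau+\tau'=\sigma$. Then
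$$
\begin{aligned}
8\,\frac{p(\tau)-p(\tau')}{\tau-\tau'}&=-\frac{25}{\nu}-\sigma=0,\\
256\,\frac{q(\tau)-q(\tau')}{\tau-\tau'}
&=-3125\,\frac{\sigma^4-3\sigma^2\nu+\nu^2}{\nu^5}+\frac{2250\,\sigma}{\nu^2}-107\\
&=5w^3+15w^2+95w-107=0 .
\end{aligned}
$$
The two curves thus have the same triple $\al$, and proposition \ref{prop:3k}
finishes the proof.
\end{proof}

\subsection{Degree nine and above}

For $k\geq3$ we look for a curve that is not real but has a real triple $\al$.
It will then share its inflection lines with its complex conjugate. Call a set
$\{m_1,m_2,m_3\}$ of three distinct integers {\it admissible} if
$m_1+m_2+m_3=0$ and $m_j\leq k-2$ for all $j$. The set $\{1,0,-1\}$ is
admissible for every $k\geq3$.

\begin{prop}\label{prop:real}
Let $k\geq3$. To each admissible set one can associate a number $\tau$ such
that $\tau^3\notin\R$ and $\Fl(D_\tau)=\Fl(D_{\bar\tau})$. Different admissible
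sets give different pairs $\{\tau^3,\bar\tau^3\}$.
\end{prop}
\begin{proof}
Indices are read modulo $3$. Let $\Delta$ be the set of
$\varphi=(\varphi_1,\varphi_2,\varphi_3)$ with $\sum_j\varphi_j=\pi$ and
$\varphi_j\geq\pi/d$ for all $j$. For $\varphi\in\Delta$, the numbers
$$
b_1=\sin\varphi_1,\qquad b_2=-e^{-i\varphi_3}\sin\varphi_2,\qquad
b_3=-e^{i\varphi_2}\sin\varphi_3
$$
have sum zero. They are the sides of a triangle with angles $\varphi_j$. Put
$r_j=b_j^3/(b_1b_2b_3)$. Then $e_1(r)=3$ and $e_3(r)=1$, so the $r_j$ are the
roots of $r^3-3r^2+\la r-1$ with $\la=e_2(r)$. Explicitly,
\begin{equation}\label{eq:polar}
r_j=\frac{\sin^3\varphi_j}{\sin\varphi_1\sin\varphi_2\sin\varphi_3}\,
e^{i\psi_j},\qquad \psi_j=\varphi_{j-1}-\varphi_{j+1}\in(-\pi,\pi).
\end{equation}
No $r_j$ lies on the negative real axis. So the principal argument
$\Arg(r_j+\ep)$ is continuous on $\Delta$, and it lies between $0$ and $\psi_j$.
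The function
$$
\theta_j=k\psi_j-\Arg(r_j+\ep)
$$
is therefore a continuous argument of $r_j^{\,k}/(r_j+\ep)$. It has the sign of
$\psi_j$, and $|\theta_j|\geq(k-1)|\psi_j|$. Put $M_j=\theta_{j-1}-\theta_{j+1}$.
We need the following lemma.

\begin{lemma}
For each admissible set there is a point of $\Delta$ at which $M_j=\pi m_j$
for $j=1,2,3$.
\end{lemma}
\begin{proof}
On the side $\varphi_j=\pi/d$ of $\Delta$ we have
$$
\psi_{j-1}=\varphi_{j+1}-\varphi_j\geq0,\qquad
\psi_{j+1}=\varphi_j-\varphi_{j-1}\leq0,\qquad
\psi_{j-1}-\psi_{j+1}=\pi-\frac{\pi}{k}.
$$
Hence on this side
$$
M_j\geq\frac{(k-1)^2}{k}\,\pi>(k-2)\pi\geq\pi m_j .
$$
The vector field $N=(M_j-\pi m_j)_j$ has coordinate sum zero, and it points
strictly inwards along each side of $\Delta$. By compactness, the map
$\varphi\mapsto\varphi+cN(\varphi)$ sends $\Delta$ into itself for small $c>0$.
By Brouwer's theorem it has a fixed point, and there $N=0$.
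\end{proof}

Fix such a point. We claim that $\la$ is not real. Otherwise some root $r_j$ is
real, so $\psi_j=0$ and $\varphi_{j-1}=\varphi_{j+1}$. By (\ref{eq:polar}) we then
have $r_{j-1}=\bar r_{j+1}$, so that $\theta_j=0$ and
$\theta_{j-1}=-\theta_{j+1}$. This gives $M_{j-1}=M_{j+1}$, contrary to
$m_{j-1}\neq m_{j+1}$.

Choose $\tau$ satisfying (\ref{eq:lambda}). This is possible, and $\tau^3$ is
not real, because (\ref{eq:lambda}) is a real affine relation between $\la$ and
$\tau^{-3}$. The differences of the $\theta_j$ are multiples of $\pi$, so the
numbers $\al_j$ of proposition \ref{prop:3k} have real ratios. Their product is
$1$, so $\al_1^3$ is real. Multiplying $\tau$ by a cube root of unity leaves
$\la$ and the $r_j$ unchanged, and we use this freedom to make $\al_1$ real. Then
all the $\al_j$ are real. The triple attached to $\bar\tau$ is the conjugate of
the triple attached to $\tau$, so the two are equal. Hence
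$\Fl(D_\tau)=\Fl(D_{\bar\tau})$.

Finally, the pair $\{\tau^3,\bar\tau^3\}$ determines $\{\la,\bar\la\}$, and so
the moduli $|r_j|$ up to order. By (\ref{eq:polar}) the numbers $|r_j|^{1/3}$ are
the side lengths of a triangle with angles $\varphi_j$. So $\varphi$ is
determined up to order. A cyclic permutation of $\varphi$ permutes the $M_j$
cyclically. Exchanging $\varphi_2$ and $\varphi_3$ replaces $\theta$ by
$(-\theta_1,-\theta_3,-\theta_2)$, and so exchanges $M_2$ and $M_3$. Thus the set
$\{m_1,m_2,m_3\}$ is determined.
\end{proof}

For an admissible set, the numbers $k-2-m_j$ are three distinct non-negative
integers with sum $d-6$. Subtracting $0,1,2$ from them in increasing order, we
see that admissible sets correspond to partitions of $d-9$ into at most three
parts. The number of these is the integer nearest to $(d-6)^2/12$. Combining
propositions \ref{prop:noniso3k}, \ref{prop:sextic} and \ref{prop:real}, we
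arrive at the following theorem.

\begin{theorem}\label{thm:3k}
For every $d\geq6$ divisible by $3$, there are two non-isomorphic smooth
complex plane curves $C$ and $C'$ of degree $d$ with $\Fl(C)=\Fl(C')$. For
$d\geq9$ one can take $C'$ to be the complex conjugate of $C$. The number of
such conjugate pairs, up to isomorphism, is at least the integer nearest to
$(d-6)^2/12$.
\end{theorem}

%===================================================
\section{Applications to the reconstruction problem}
\label{sec:appl}

\subsection{Comparison with earlier results}

Theorems \ref{thm:quartic} and \ref{thm:3k} bear on the literature in several
ways.
\begin{enumerate}
\item They answer the question of \cite{PT1} in the negative. That paper proves
that every smooth complex cubic is determined by its inflection lines. So
degree $4$, in which we have an example, is the lowest possible.

\item In \cite{PT3} it is proved that a general quartic is determined by its
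inflection lines, in characteristic prime to $6$. The configuration is there
regarded as a point of the Hilbert scheme of $24$ points in the dual plane. Our
$24$ lines are distinct, so the two curves of proposition \ref{prop:same} give
the same point of that scheme. Hence the word ``general'' cannot be replaced by
``smooth'' in characteristic $0$, nor in any characteristic $p\geq5$ other than
possibly $11$.

\item In \cite{PT2} it is proved that, in characteristic $0$, the smooth
quartics with at least $8$ hyperinflection points are determined by their
inflection lines. That paper also finds coincidences in characteristic $13$,
which are the closest earlier examples. The pair discussed in \cite{PT3} consists
of projectively equivalent curves whose configurations agree as cycles but
differ as schemes. Over $\C$, a partial coincidence is recalled in \cite{PT1}:
Winger's pencil of sextics has six common inflection lines.

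\item Caporaso and Sernesi \cite{CS} proved that a general plane curve of degree
at least $4$ is determined by its bitangents, and Lehavi \cite{Lehavi} extended
this to every smooth quartic. The bitangents and the inflection lines of a
quartic are the singular points of its dual curve. Theorem \ref{thm:quartic}
shows that Lehavi's theorem has no analogue for the $24$ cusps of the dual
curve, even if one asks only for the isomorphism class of the quartic.

\item The inflection lines can be defined over a smaller field than any model of
the curve. The configuration (\ref{eq:Lambda}) is defined over $\Q$. The two
quartics are conjugate over $\Q(\sqrt{33})$ and not isomorphic, so neither has a
model over $\Q$. In the same way, the curves of proposition \ref{prop:real} have
a real configuration of inflection lines and no real model.
\end{enumerate}

\subsection{Examples and discussion}

{\bf The quartics.} The two parameters are approximately $1.117$ and $-16.117$.
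The first curve has no real point, since all its coefficients are positive. The
second has real points, since its equation is positive at $(1,0,0)$ and negative
at $(1,1,1)$. So the inflection lines of a real quartic do not even decide
whether its real locus is empty.

\medskip\noindent
{\bf The sextics.} The parameters of proposition \ref{prop:sextic} are
approximately $4.716$ and $-1.849$. Since $\tau>4$, the formulas in its proof
give $p<-1$ and $q<-1$. The discriminant $p^2q^2-4p^3-4q^3+18pq-27$ of the triple
$\al$ is then positive. So $G$ acts freely on the orbit, and the two sextics have
$72$ distinct common inflection lines.

\medskip\noindent
{\bf Other degrees.} Our method needs a pencil in which only one orbit of
inflection lines moves. We have not found one in any degree $d\geq5$ prime to
$3$, and we do not decide whether every smooth curve of such a degree is
determined by its inflection lines.

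\end{document}
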